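\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n_+}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of a positive mass theorem]{A short proof of the positive mass theorem for asymptotically flat manifolds with a non-compact boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the positive mass theorem of Almaraz, Barbosa and de Lima, rigidity included, in dimensions $3\leq n\leq 7$ and for spin manifolds of any dimension $n\geq 3$. A cutoff and the Poincar\'e inequality reduce it directly to the classical obstruction to positive scalar curvature on connected sums with a torus. No elliptic equation is solved on a non-compact manifold.
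\end{abstract}

\maketitle

\section{Introduction and statements of the results}\label{int}

Throughout, $(M,g)$ is a smooth, connected, oriented Riemannian manifold of dimension $n\geq3$ whose boundary $\Sigma$ is non-compact and possibly disconnected. We write $R_g$ for the scalar curvature, $\eta$ for the outward unit normal along $\Sigma$, $A_g=\nabla\eta$ for the second fundamental form and $H_g=\tr A_g$ for the mean curvature.

The model is the half-space $\Rn=\{x\in\R^n;\,x_n\geq0\}$ with the Euclidean metric $\delta$. One calls $(M,g)$ {\em asymptotically flat}, with decay rate $\tau$, if the complement of a compact set is identified with $\{x\in\Rn;\,|x|>1\}$ by a chart in which
\begin{equation}\label{af}
|g_{ij}-\delta_{ij}|+|x|\,|g_{ij,k}|+|x|^2|g_{ij,kl}|=O(|x|^{-\tau}).
\end{equation}
It is understood that the regions $M_r=M\setminus\{|x|>r\}$, $r>1$, are compact, so that $g$ is complete. We put $\Sigma_r=\Sigma\cap M_r$. Commas stand for partial derivatives. Repeated indices are summed, Latin ones from $1$ to $n$ and Greek ones from $1$ to $n-1$.

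Let $\Sc^{n-1}_{r,+}$ be the hemisphere $\{|x|=r\}$ and $\Sc^{n-2}_r$ its boundary. For a symmetric $2$-tensor $b$ we set
\[
\m_r(b)=\int_{\Sc^{n-1}_{r,+}}(b_{ij,j}-b_{jj,i})\frac{x_i}{r}+\int_{\Sc^{n-2}_r}b_{\alpha n}\frac{x_\alpha}{r},
\]
with Euclidean measures in both integrals.

\begin{definition}[\cite{ABL}]\label{defmass}
When $\tau>(n-2)/2$, $R_g\in L^1(M)$ and $H_g\in L^1(\Sigma)$, the {\em mass} of $(M,g)$ is $\m_{(M,g)}=\lim_{r\to\infty}\m_r(g-\delta)$.
\end{definition}

Using the normals and measures of $g$ instead would change $\m_r(g-\delta)$ by $O(r^{n-2-2\tau})$, which does not affect the limit. Our purpose is to give a simple proof of the main theorem of \cite{ABL}.

\begin{theorem}[Almaraz--Barbosa--de Lima]\label{main}
Let $(M,g)$ be as in Definition \ref{defmass}, with $R_g\geq0$ and $H_g\geq0$. Assume that $n\leq 7$ or that $M$ is spin. Then $\m_{(M,g)}\geq0$, and $\m_{(M,g)}=0$ if and only if $(M,g)$ is isometric to $(\Rn,\delta)$.
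\end{theorem}

We prove this for the mass computed in any chart satisfying (\ref{af}), so the geometric invariance of the mass is not needed. The only deep result we use concerns closed manifolds.

\begin{theorem}[Schoen--Yau \cite{SY2,SY3}, Gromov--Lawson \cite{GL}]\label{torus}
Let $N$ be a closed, connected, oriented manifold of dimension $n\geq 3$. If $n\leq7$ or $N$ is spin, then $N\#T^n$ admits no metric of positive scalar curvature.
\end{theorem}

The proof in \cite{ABL} that covers both cases of Theorem \ref{main} develops an elliptic boundary theory in weighted H\"older spaces. This yields a density theorem, which makes the end conformally flat. The manifold is then doubled, and Miao's positive mass theorem with corners \cite{Mi} is applied. Rigidity requires a further family of boundary value problems. The same paper has a minimal hypersurface proof for $n\leq7$, again based on the density theorem, and a spinorial proof modeled on Witten's \cite{Wi}. Density theorems are also the starting point of Chai's proof by free boundary hypersurfaces \cite{Ch} and of the doubling arguments of Eichmair--Koerber \cite{EK} and Li \cite{Li}. For $n=3$, Batista and de Lima \cite{BL} gave a proof by level sets of harmonic functions.

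Our argument is as follows. We cut $g$ off to $\delta$ across a distant half-annulus and do not correct the curvature this creates. That curvature has no sign, but its integral tends to $-\m_{(M,g)}$. By the Poincar\'e inequality, only this integral matters to the quadratic form of the conformal Laplacian, precisely because $\tau>(n-2)/2$. If the mass were negative, closing up the flat end and doubling would thus give a metric on some $N\#T^n$ with positive conformal Laplacian, contrary to Theorem \ref{torus}. The estimate also tolerates a small compactly supported perturbation $sk$ of the metric, and then reads
\[
\m_{(M,g)}\geq-s\left(\int_M\langle\Ric_g,k\rangle+\int_\Sigma\langle A_g,k\rangle\right)-Cs^2 .
\]
Both positivity and rigidity follow from this one inequality. We need no weighted spaces, no density theorem and no positive mass theorem, with or without corners. The only elliptic problem that appears is that of the first eigenfunction on a closed manifold.

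Most of the ingredients are old. The cutoff goes back to Schoen and Yau \cite{SY4}, and the total curvature of the annulus is computed in proofs of the density theorem; see \cite{Li} for the half-space case. Closing up a flat end into a torus is Lohkamp's idea \cite{Lo}, and its half-space version is studied in \cite{Ch}. These two papers are the closest to ours. Lemma \ref{double} is a form of the doubling principle of \cite{GL} (see also \cite{AB,BH}); we prove it by an integration by parts in the spirit of \cite{LL}. Deriving rigidity from compactly supported variations and volume comparison follows \cite{SY1,LP,ABL}. What appears to be new is the direct estimate proving Proposition \ref{key}, which replaces all the conformal deformations of the non-compact manifold in those works.

\begin{remark}
The dimension or spin assumption enters only through Theorem \ref{torus}. Granting the extension of that theorem to all dimensions \cite{SY5,BZ}, the proof below applies unchanged for every $n\geq3$. We do not rely on this extension.
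\end{remark}

Section \ref{annulus} contains the estimates on the annulus, and Section \ref{doubling} the passage to a closed manifold. They are combined in Section \ref{proofmain} to prove Theorem \ref{main}.

\section{The mass as the total curvature of an annulus}\label{annulus}

The derivatives of the scalar and mean curvatures in the direction of a symmetric $2$-tensor $k$ are given by the classical formulas (see, e.g., \cite{Ar,MT})
\begin{align*}
R'_g k&=\dv(\dv k-d\tr k)-\langle\Ric_g,k\rangle,\\
2H'_g k&=-(\dv k-d\tr k)(\eta)-\dv_\Sigma\big(k(\eta,\cdot)|_{T\Sigma}\big)-\langle A_g,k\rangle ,
\end{align*}
where $A_g$ is paired with the restriction of $k$ to $T\Sigma$. If $k$ has compact support, which may meet $\Sigma$, the divergence theorem gives
\begin{equation}\label{var}
\int_MR'_gk+2\int_\Sigma H'_gk=-I(k),\qquad I(k):=\int_M\langle\Ric_g,k\rangle+\int_\Sigma\langle A_g,k\rangle .
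\end{equation}
At the Euclidean metric, where $\eta=-\partial_n$, the formulas become
\begin{equation}\label{lin}
R'_\delta b=(b_{ij,j}-b_{jj,i})_{,i},\qquad 2H'_\delta b=(b_{nj,j}-b_{jj,n})+b_{\alpha n,\alpha}.
\end{equation}
Write $\partial'U=U\cap\Sigma$ for $U\subset M$. On $U=\{r\leq|x|\leq r'\}$ the divergence theorem now gives
\begin{equation}\label{flux}
\int_{U}R'_\delta b+2\int_{\partial'U}H'_\delta b=\m_{r'}(b)-\m_r(b).
\end{equation}

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[3/2,\infty)$. For $\lambda$ large, let $g_\lambda$ be the metric equal to $g$ on $M_\lambda$ and to
\[
\delta+\chi(|x|/\lambda)(g-\delta)
\]
elsewhere. The transition takes place in $U_\lambda=\{\lambda\leq|x|\leq2\lambda\}$.

\begin{lemma}\label{total}
We have $R_{g_\lambda}=O(\lambda^{-\tau-2})$ on $U_\lambda$ and $H_{g_\lambda}=O(\lambda^{-\tau-1})$ on $\partial'U_\lambda$. Moreover, with the measures of $g_\lambda$,
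\[
\lim_{\lambda\to\infty}\left(\int_{U_\lambda}R_{g_\lambda}+2\int_{\partial'U_\lambda}H_{g_\lambda}\right)=-\m_{(M,g)}.
\]
\end{lemma}

\begin{proof}
By (\ref{af}), the tensor $b=g_\lambda-\delta$ satisfies $|b|+\lambda|\partial b|+\lambda^2|\partial^2b|=O(\lambda^{-\tau})$ on $U_\lambda$. This gives the pointwise bounds, as well as
\[
R_{g_\lambda}=R'_\delta b+O(\lambda^{-2\tau-2}),\qquad H_{g_\lambda}=H'_\delta b+O(\lambda^{-2\tau-1}).
\]
The measures of $g_\lambda$ and $\delta$ differ by factors $1+O(\lambda^{-\tau})$. By (\ref{flux}), the expression in parentheses is therefore
\[
\m_{2\lambda}(b)-\m_\lambda(b)+O(\lambda^{n-2-2\tau}).
\]
Here $\m_{2\lambda}(b)=0$, $\m_\lambda(b)=\m_\lambda(g-\delta)$ and $n-2-2\tau<0$.
\end{proof}

We use the Poincar\'e and trace inequalities in the following standard form. Let $\Omega$ be a compact, connected Riemannian manifold with Lipschitz boundary. Let $u_S$ be the average of $u$ over a fixed compact hypersurface $S\subset\Omega$, which may lie in $\partial\Omega$, with respect to a fixed smooth positive density. Then
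\begin{equation}\label{poincare}
\int_\Omega(u-u_S)^2+\int_{\partial\Omega}(u-u_S)^2\leq C\int_\Omega|\nabla u|^2,\qquad u\in H^1(\Omega).
\end{equation}

\begin{lemma}\label{osc}
Fix $\rho\geq2$. Let $\lambda\geq\rho$ and $u\in C^\infty(M_{2\lambda})$, and let $c$ be the Euclidean average of $u$ over $\Sc^{n-1}_{\lambda,+}$. Then, with $C$ independent of $\lambda$ and $u$,
\begin{align}
\lambda^{-2}\int_{U_\lambda}(u-c)^2+\lambda^{-1}\int_{\partial'U_\lambda}(u-c)^2&\leq C\int_{M_{2\lambda}}|\nabla u|^2,\label{osc1}\\
\int_{M_\rho}(u-c)^2+\int_{\Sigma_\rho}(u-c)^2&\leq C\int_{M_{2\lambda}}|\nabla u|^2.\label{osc2}
\end{align}
\end{lemma}

\begin{proof}
The metrics $g$ and $\delta$ are uniformly equivalent on $\{|x|\geq2\}$. Hence (\ref{osc1}) follows by scaling from (\ref{poincare}) on a fixed Euclidean half-annulus.

Let $c(r)$ be the Euclidean average of $u$ over $\Sc^{n-1}_{r,+}$. The region $M_\rho$ is a retract of $M$, hence connected, so (\ref{poincare}) gives (\ref{osc2}) with $c(\rho)$ in place of $c=c(\lambda)$. It remains to observe that
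\[
|c(\lambda)-c(\rho)|^2\leq C\left(\int_{\rho\leq|x|\leq\lambda}|x|^{1-n}|\nabla u|\right)^2\leq C\int_\rho^\infty r^{1-n}dr\int_{M_{2\lambda}}|\nabla u|^2,
\]
where the integral in $r$ is finite since $n\geq3$.
\end{proof}

\section{The doubling construction}\label{doubling}

On a compact, connected Riemannian $n$-manifold $(W,\gamma)$ with boundary, consider the quadratic form
\[
Q_\gamma(u)=\int_W\big(a_n|\nabla u|^2+R_\gamma u^2\big)+2\int_{\partial W}H_\gamma u^2,\qquad a_n=\frac{4(n-1)}{n-2}.
\]
We call it {\em coercive} if $Q_\gamma(u)\geq\kappa\|u\|^2_{H^1(W)}$ for some $\kappa>0$ and all $u\in C^\infty(W)$. The next lemma makes no assumption on the signs of $R_\gamma$ and $H_\gamma$.

\begin{lemma}\label{double}
If $Q_\gamma$ is coercive, then the double $DW$ admits a metric of positive scalar curvature.
\end{lemma}

\begin{proof}
Near $\partial W$ we write $\gamma=dt^2+h_t$, where $t$ is the distance to $\partial W$. For small $\e>0$, define a smooth metric by
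\[
\gamma_\e=dt^2+h_{\psi(t)},\qquad\psi(t)=t\big(1-\chi(t/\e)\big),
\]
on the collar $V_\e=\{t\leq2\e\}$, and by $\gamma_\e=\gamma$ elsewhere. It is a product near $\partial W$, and $|\gamma_\e-\gamma|\leq C\e$. Since $|\psi'|\leq C$, the slices $\{t=\mathrm{const}\}$ have intrinsic scalar curvature $\bar R$, second fundamental form $A$ and mean curvature $H$ bounded independently of $\e$. Here $A$ and $H$ are taken with respect to $-\partial_t$.

For either of the metrics $\gamma$ and $\gamma_\e$, the Gauss and Riccati equations give
\[
R=\bar R+2\partial_tH-H^2-|A|^2,
\]
and the area element of the slices satisfies $\partial_t\,d\sigma=-H\,d\sigma$. Integrating by parts in $t$, we obtain
\[
\int_{V_\e}Ru^2+2\int_{\partial W}Hu^2=\int_{V_\e}\Big((\bar R+H^2-|A|^2)u^2-4Hu\,\partial_tu\Big)+2\int_{\{t=2\e\}}Hu^2 .
\]
The last term is the same for both metrics. The trace inequality on each slice gives $\int_{V_\e}u^2\leq C\e\|u\|_{H^1(W)}^2$. Therefore
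\[
|Q_{\gamma_\e}(u)-Q_\gamma(u)|\leq C\int_{V_\e}\big(\e|\nabla u|^2+u^2+|u||\nabla u|\big)\leq C\sqrt\e\,\|u\|^2_{H^1(W)},
\]
and we can fix $\e$ so that $Q_{\gamma_\e}$ is coercive.

Being a product near $\partial W$, the metric $\gamma_\e$ doubles to a smooth metric $\widetilde\gamma$ on $DW$. Let $w>0$ be a first eigenfunction of $-a_n\Delta_{\widetilde\gamma}+R_{\widetilde\gamma}$, with eigenvalue $\mu$, and let $w_1,w_2$ be its restrictions to the two copies of $W$. As $H_{\gamma_\e}=0$,
\[
\mu\int_{DW}w^2=Q_{\gamma_\e}(w_1)+Q_{\gamma_\e}(w_2)>0 .
\]
Thus $w^{4/(n-2)}\widetilde\gamma$ has scalar curvature $\mu w^{-4/(n-2)}>0$.
\end{proof}

We now close up the end of $M$. Discard the points of the end that lie outside the box $[-3\lambda,3\lambda]^{n-1}\times[0,3\lambda]$, and for each $\alpha$ identify the faces $x_\alpha=\pm3\lambda$ by translation. The result is a compact, connected manifold $W_\lambda\supset M_{2\lambda}$ with smooth boundary. One boundary component is the torus $\{x_n=3\lambda\}$, and the rest of the boundary comes from $\Sigma$.

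\begin{proposition}\label{noncoercive}
If $n\leq7$ or $M$ is spin, there is no metric $\gamma$ on $W_\lambda$ for which $Q_\gamma$ is coercive.
\end{proposition}

\begin{proof}
The two copies of $\Sc^{n-1}_{2\lambda,+}$ form a sphere that divides $DW_\lambda$ into two pieces. One is the torus $\R^n/6\lambda\mathbb Z^n$ with a ball removed. The other is the double of $M_{2\lambda}$ along $\Sigma_{2\lambda}$, a domain in the double of $M$. Capping the second piece with a ball gives a closed, connected, orientable manifold $N$ with $DW_\lambda\cong N\#T^n$. If $M$ is spin, so is its double. Then $N$ is spin too, because the unique spin structure of $S^{n-1}$, $n\geq3$, extends over the ball. The claim now follows from Lemma \ref{double} and Theorem \ref{torus}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{proofmain}

In this section $(M,g)$ satisfies the hypotheses of Theorem \ref{main}, and $I(k)$ is as in (\ref{var}).

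\begin{proposition}\label{key}
For every smooth, compactly supported symmetric $2$-tensor $k$ on $M$ there are $s_0,C_0>0$ such that
\begin{equation}\label{keyineq}
\m_{(M,g)}\geq-sI(k)-C_0s^2\qquad\text{for }|s|\leq s_0.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\rho\geq2$ so that $k$ is supported in $M_\rho$. For $|s|$ small and $\lambda>\rho$ large, $\gamma=g_\lambda+sk$ descends to a metric on $W_\lambda$. Outside $M_{2\lambda}$ it is flat and the boundary is totally geodesic. On $M_{2\lambda}$ it is equivalent to $g$ uniformly in $s$ and $\lambda$, so Lemma \ref{osc} holds with $\gamma$ in place of $g$. Below, integrals are taken with respect to $\gamma$ and constants do not depend on $s$, $\lambda$ or $u$. The terms $o(1)$ tend to zero as $\lambda\to\infty$, uniformly in $s$ and $u$.

Let $u\in C^\infty(W_\lambda)$, let $c$ be as in Lemma \ref{osc}, and put $E=\int_{W_\lambda}|\nabla u|^2$. Dropping the nonnegative terms $\int_{M_\lambda}R_gu^2$ and $2\int_{\Sigma_\lambda}H_gu^2$, we get
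\[
Q_\gamma(u)\geq a_nE+P_1(u)+P_2(u),
\]
where
\begin{align*}
P_1(u)&=\int_{U_\lambda}R_{g_\lambda}u^2+2\int_{\partial'U_\lambda}H_{g_\lambda}u^2,\\
P_2(u)&=\int_{M_\rho}(R_{g+sk}-R_g)u^2+2\int_{\Sigma_\rho}(H_{g+sk}-H_g)u^2 .
\end{align*}
By Lemma \ref{total} and (\ref{var}),
\[
P_1(1)=-\m_{(M,g)}+o(1),\qquad P_2(1)=-sI(k)+O(s^2).
\]

To compare $P_i(u)$ with $c^2P_i(1)$ we write $u^2-c^2=2c(u-c)+(u-c)^2$. The Cauchy--Schwarz inequality and (\ref{osc1}) give
\begin{align*}
\int_{U_\lambda}|u^2-c^2|&\leq C\big(\lambda^{\frac n2+1}|c|\sqrt E+\lambda^2E\big),\\
\int_{\partial'U_\lambda}|u^2-c^2|&\leq C\big(\lambda^{\frac n2}|c|\sqrt E+\lambda E\big).
\end{align*}
By the pointwise bounds of Lemma \ref{total}, and since $\tau>(n-2)/2$,
\[
|P_1(u)-c^2P_1(1)|\leq C\lambda^{\frac{n-2}{2}-\tau}|c|\sqrt E+C\lambda^{-\tau}E\leq o(1)(c^2+E).
\]
The coefficients in $P_2$ are $O(|s|)$, so (\ref{osc2}) gives in the same way
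\[
|P_2(u)-c^2P_2(1)|\leq C|s|\big(|c|\sqrt E+E\big)\leq C^2s^2c^2+(1+C|s|)E .
\]
Recall that $a_n>4$. Hence there are $s_0,C_0>0$ such that, for $|s|\leq s_0$ and $\lambda$ large,
\[
Q_\gamma(u)\geq E+\big(-\m_{(M,g)}-sI(k)-C_0s^2-o(1)\big)c^2 .
\]

Suppose that (\ref{keyineq}) fails for some $|s|\leq s_0$. Then we can fix $\lambda$ so large that the coefficient of $c^2$ is positive. By (\ref{poincare}) on this fixed $W_\lambda$, the quantity $E+c^2$ controls $\|u\|^2_{H^1(W_\lambda)}$. So $Q_\gamma$ is coercive, contradicting Proposition \ref{noncoercive}.
\end{proof}

Taking $s=0$ in (\ref{keyineq}) gives $\m_{(M,g)}\geq0$. The two lemmas below deal with the equality case.

\begin{lemma}
If $\m_{(M,g)}=0$, then $(M,g)$ is isometric to $(\Rn,\delta)$.
\end{lemma}

\begin{proof}
Since $s$ may have either sign in (\ref{keyineq}), we have $I(k)=0$ for every $k$. Tensors supported in the interior show that $\Ric_g=0$, and general ones then show that $A_g=0$.

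Write $g=dt^2+h_t$ near $\Sigma$, so that $\dot h_0=0$, where the dot denotes $\partial_t$. The tangential part of $\Ric_g=0$ reads
\[
\ddot h=2\Ric_{h}+\dot h\,h^{-1}\dot h-\tfrac12(\tr_h\dot h)\,\dot h .
\]
This equation determines all $t$-derivatives of $h$ at $t=0$ from $h_0$ and $\dot h_0$, and it is invariant under $t\mapsto-t$. The odd derivatives therefore vanish, and $dt^2+h_{|t|}$ is smooth. Thus the double $\widetilde M$ of $(M,g)$ is a smooth, complete, Ricci-flat manifold.

Fix $p\in\Sigma$. Integrating (\ref{af}) along rays shows that both copies of $M_r$ lie in a ball of radius $(1+o(1))r$ about $p$. Their total volume is $1+o(1)$ times that of a Euclidean ball of radius $r$. By the equality case of the Bishop--Gromov theorem, $\widetilde M$ is isometric to $\R^n$. The hypersurface $\Sigma$ is the fixed set of the isometry that exchanges the two copies of $M$. Hence it is a hyperplane, and $M$ is a half-space.
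\end{proof}

As we have not assumed that the mass is independent of the chart, the converse needs a short argument too. It rests on the familiar cancellation in \cite{Ba}.

\begin{lemma}
If there is an isometry $y:(M,g)\to(\Rn,\delta)$, then $\m_{(M,g)}=0$.
\end{lemma}

\begin{proof}
In the given chart $g_{ij}=y_{l,i}y_{l,j}$. So $\partial y$ is bounded, and $y_{l,ij}=\Gamma_{ij}^py_{l,p}=O(|x|^{-\tau-1})$. Integrating along rays and along arcs in the hemispheres, we find that $\partial y=B+O(|x|^{-\tau})$ for a constant orthogonal matrix $B$. Since $y_n\geq0$, with equality on $\{x_n=0\}$, the last row of $B$ is $(0,\dots,0,1)$. Replacing $y$ by $B^{-1}y$, we may assume that $B$ is the identity.

Put $\xi=y-x$ and $b_{ij}=\xi_{i,j}+\xi_{j,i}$. Then $g_{ij}-\delta_{ij}=b_{ij}+\xi_{l,i}\xi_{l,j}$, whence
\[
\m_r(g-\delta)=\m_r(b)+O(r^{n-2-2\tau}).
\]
Multiplying $\xi$ by $1-\chi(|x|/2)$ does not change $\m_r(b)$ for large $r$, and makes it zero for $r<2$. Since $\xi_n=0$ on $\{x_n=0\}$, formulas (\ref{lin}) give $R'_\delta b=0$ and $H'_\delta b=\xi_{n,\alpha\alpha}=0$. By (\ref{flux}), $\m_r(b)$ is independent of $r$, so it vanishes.
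\end{proof}

Theorem \ref{main} is now proved in full.

\begin{thebibliography}{ABL}

\bibitem[AB]{AB} K. Akutagawa and B. Botvinnik, {\em The relative Yamabe invariant}, Comm. Anal. Geom. 10 (2002), 935--969.

\bibitem[ABL]{ABL} S. Almaraz, E. Barbosa and L. L. de Lima, {\em A positive mass theorem for asymptotically flat manifolds with a non-compact boundary}, Comm. Anal. Geom. 24 (2016), 673--715; arXiv:1407.0673.

\bibitem[Ar]{Ar} H. Ara\'ujo, {\em Critical points of the total scalar curvature plus total mean curvature functional}, Indiana Univ. Math. J. 52 (2003), 85--107.

\bibitem[BH]{BH} C. B\"ar and B. Hanke, {\em Boundary conditions for scalar curvature}, arXiv:2012.09127.

\bibitem[Ba]{Ba} R. Bartnik, {\em The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.

\bibitem[BL]{BL} R. Batista and L. L. de Lima, {\em A harmonic level set proof of a positive mass theorem}, arXiv:2306.09097.

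\bibitem[BZ]{BZ} Y. Bi and J. Zhu, {\em Positive scalar curvature obstructions via singular dimension descent}, arXiv:2606.20528.

\bibitem[Ch]{Ch} X. Chai, {\em Positive mass theorem and free boundary minimal surfaces}, arXiv:1811.06254.

\bibitem[EK]{EK} M. Eichmair and T. Koerber, {\em Doubling of asymptotically flat half-spaces and the Riemannian Penrose inequality}, arXiv:2302.00175.

\bibitem[GL]{GL} M. Gromov and H. B. Lawson, {\em Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. 111 (1980), 209--230.

\bibitem[LL]{LL} D. A. Lee and P. G. LeFloch, {\em The positive mass theorem for manifolds with distributional curvature}, Comm. Math. Phys. 339 (2015), 99--120.

\bibitem[LP]{LP} J. M. Lee and T. H. Parker, {\em The Yamabe problem}, Bull. Amer. Math. Soc. 17 (1987), 37--91.

\bibitem[Li]{Li} Caiyan Li, {\em Positive mass theorem with arbitrary ends and noncompact boundary}, arXiv:2608.22997.

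\bibitem[Lo]{Lo} J. Lohkamp, {\em Scalar curvature and hammocks}, Math. Ann. 313 (1999), 385--407.

\bibitem[Mi]{Mi} P. Miao, {\em Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. 6 (2002), 1163--1182.

\bibitem[MT]{MT} P. Miao and L.-F. Tam, {\em On the volume functional of compact manifolds with boundary with constant scalar curvature}, Calc. Var. Partial Differential Equations 36 (2009), 141--171.

\bibitem[SY1]{SY1} R. Schoen and S.-T. Yau, {\em On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979), 45--76.

\bibitem[SY2]{SY2} R. Schoen and S.-T. Yau, {\em Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. 110 (1979), 127--142.

\bibitem[SY3]{SY3} R. Schoen and S.-T. Yau, {\em On the structure of manifolds with positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.

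\bibitem[SY4]{SY4} R. Schoen and S.-T. Yau, {\em The energy and the linear momentum of space-times in general relativity}, Comm. Math. Phys. 79 (1981), 47--51.

\bibitem[SY5]{SY5} R. Schoen and S.-T. Yau, {\em Positive scalar curvature and minimal hypersurface singularities}, arXiv:1704.05490.

\bibitem[Wi]{Wi} E. Witten, {\em A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981), 381--402.

\end{thebibliography}

\end{document}
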